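\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Open Problem}
\newtheorem*{repA}{Theorem~\ref{thm:spectral}}
\newtheorem*{repB}{Theorem~\ref{thm:zuk}}
\newtheorem*{repC}{Theorem~\ref{thm:wreath}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathfrak S}

\title[Filtered geometric lattices and Kazhdan groups]{Filtered geometric lattices,\\ Garland complexes and Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
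We determine the fundamental groups of filtered geometric lattices of rank at least four, up to commensurability and direct powers. We first prove that every filtered geometric lattice satisfies Garland's spectral criterion. Its reduced cohomology therefore vanishes below the top degree for all unitary local coefficients, and from rank four on its fundamental group has Kazhdan's property~(T). Conversely, every finitely presented group that satisfies \.Zuk's criterion occurs in rank four, and every fundamental group of a Garland complex of dimension at least two has a direct power commensurable with a group that occurs. It follows that the homotopy Cohen--Macaulay property of filtered geometric lattices can fail, and is in fact undecidable.
\end{abstract}

\maketitle

Let $M$ be a loopless matroid of rank $r$ on a finite set $E$, and let $\LL$ be the poset of its nonempty proper flats. For $\omega\in\R^E$ write $\omega\cdot F=\sum_{e\in F}\omega_e$. The weight $\omega$ is \emph{generic} if this sum is nonzero for all nonempty proper subsets of $E$. In this paper a \emph{filtered geometric lattice} is a poset
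\[
\LL^{>t}=\{F\in\LL:\omega\cdot F>t\},\qquad \omega\text{ generic},\quad t\le\min\{0,\omega\cdot E\}.
\]
We identify posets with their order complexes. These complexes model the part of a Bergman fan that lies in a halfspace, and so they are the local Morse data of tropical Lefschetz theory.

Their study began with a conjecture of Mikhalkin and Ziegler. The main combinatorial theorem of Adiprasito and Bj\"orner \cite[Theorem~2.1]{AB} addresses it by asserting that $\LL^{>t}$ is homotopy Cohen--Macaulay, and in particular $(r-3)$-connected. Earlier results covered full geometric lattices, Boolean lattices, rank three, and weights with a single negative entry; see \cite{AB} for references. The assertion fails in rank four. Section~\ref{ssec:witt} gives a small example and locates the gap in the proof.

The corresponding statement for rational homology is known. Hiatt, Simpson, Wang and Wu \cite[Corollary~1.3]{HSWW} derived it from Artin vanishing for generic halfspaces and matroids realizable over $\mathbb C$. Y.~Wang \cite[Section~1.5 and Theorem~1.8]{Wa} proved it by a Bochner argument for all Lorentzian fans, with strictly convex functions in place of linear ones. He also reports a recent halfspace vanishing theorem of Adiprasito and Bj\"orner for $(p,q)$-homology \cite[Section~1.9]{Wa}.

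Our purpose is to find out what holds at the level of homotopy. We prove a spectral theorem that strengthens rational vanishing. We then show that, up to commensurability and direct powers, it accounts for every restriction on the fundamental group.

\section*{The spectral theorem.}

Garland \cite{Ga} deduced the vanishing of cohomology from spectral gaps in links. We call a complex a \emph{Garland complex} if it can be weighted so that his criterion holds in every degree below the top. Degenerate simplices may carry weight; see Definition~\ref{def:garland}. For $f:2^E\to\R$ put $\LL^f=\{F\in\LL:f(F)>0\}$.

\begin{repA}
Let $M$ have rank $r\ge3$, and let $f:2^E\to\R$ be submodular with $f(\emptyset)>0$ and $f(E)>0$. Then $\LL^f$ is a Garland complex of dimension $r-2$. In particular, so is every filtered geometric lattice of rank $r$.
\end{repA}

Hence the vanishing theorem holds with coefficients in any unitary representation of the fundamental group, and for $r\ge4$ this group has property~(T). As in \cite{Wa}, the input is the Hodge index theorem for the Chow ring of $M$. The new step is to use it to build a probability measure, a P\'olya urn whose weights are intersection numbers. Lorentzian polynomials have been related to spectral expansion of complexes of flags before, by Leake, Lindberg and Oveis Gharan \cite{LLO}.

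\section*{The realization theorems.}

\.Zuk's criterion \cite{Zu} is the form that Garland's criterion takes for triangular group presentations. We call a group that satisfies its weighted version a \emph{\.Zuk group} (Definition~\ref{def:zuk}). Examples are finite groups, $\widetilde A_2$-groups, random triangular groups of density above $1/3$, and all their quotients.

\begin{repB}
Let $\Ga$ be a finitely presented \.Zuk group. There are a paving matroid of rank $4$ and a generic weight $\omega$ with $\omega\cdot E=0$ such that $\pi_1(\LL^{>0})\cong\Ga$.
\end{repB}

Thus $\pi_1(\LL^{>0})$ can be infinite hyperbolic, and it can contain any given finitely presented group. Moreover, no algorithm decides whether the conclusion of \cite[Theorem~2.1]{AB} holds for a given weighted matroid (Corollary~\ref{cor:wild}). For general Garland complexes we obtain the following converse to Theorem~\ref{thm:spectral}.

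\begin{repC}
Let $\Ga$ be the fundamental group of a Garland complex of dimension at least $2$. For some $N$, a subgroup of finite index in $\Ga\wr\Sym_N=\Ga^N\rtimes\Sym_N$ is the fundamental group of a filtered geometric lattice of rank $4$.
\end{repC}

We do not know whether $\Ga$ itself always occurs, nor whether a nontrivial fundamental group occurs in rank five or more.

\section*{Plan for the paper.}

Sections~\ref{sec:basic} and~\ref{sec:labels} contain background. The spectral theorem is proved in Section~\ref{sec:spectral}, and the realization theorems in Sections~\ref{sec:zuk} and~\ref{sec:wreath}. Section~\ref{sec:remarks} collects examples and open problems.

\part{The spectral theorem}

\section{Some basic spectral geometry and Hodge theory.}\label{sec:basic}

\subsection{Garland complexes.}
A sequence of vertices of a simplicial complex is \emph{simplicial} if its entries lie in a common face. Entries may repeat.

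\begin{dfn}\label{def:garland}
A finite pure simplicial complex of dimension $d\ge1$ is a \emph{Garland complex} if it admits a random simplicial sequence $(v_0,\dots,v_d)$ with the following properties. Its law is invariant under permutations, and every facet occurs with positive probability. For each $0\le j\le d-1$ there is a number $0\le\lambda_j<1/(j+1)$ such that, for every possible value $\sigma$ of $(v_0,\dots,v_{j-1})$ and every real function $h$ on the vertices,
\begin{equation}\label{eq:G}
\Ex[h(v_j)\mid\sigma]=0\quad\Longrightarrow\quad
\Ex[h(v_j)h(v_{j+1})\mid\sigma]\le\lambda_j\,\Ex[h(v_j)^2\mid\sigma].
\end{equation}
\end{dfn}

If repetitions never occur, \eqref{eq:G} says that the weighted random walk on the link of $\sigma$ has second eigenvalue at most $\lambda_j$. This is the usual criterion. The case $j=0$ implies that the complex is connected.

The next lemma is due to Garland \cite{Ga} and Ballmann--\'Swi\k{a}tkowski \cite{BS}. We include the proof to show that repetitions do no harm.

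\begin{lem}\label{lem:garland}
Let $X$ be a Garland complex of dimension $d$, and let $\HH$ be a local system of Hilbert spaces on $X$ with unitary holonomy. Then $H^j(X;\HH)=0$ for $1\le j\le d-1$.
\end{lem}

\begin{proof}
View $j$-cochains as alternating functions on simplicial sequences, with the Hilbert norm $\|\varphi\|^2=\Ex|\varphi(v_0,\dots,v_j)|^2$. Put $\sigma=(v_0,\dots,v_{j-1})$ and $\bar\varphi(\sigma)=\Ex[\varphi(\sigma,v_j)\mid\sigma]$, using that $\HH$ is trivial on the star of $\sigma$. Invariance under permutations gives $\delta^*\varphi=(-1)^j(j+1)\bar\varphi$ and
\[
\|\delta\varphi\|^2=(j+2)\Big(\|\varphi\|^2-(j+1)\,\Ex\langle\varphi(\sigma,v_j),\varphi(\sigma,v_{j+1})\rangle\Big).
\]
Apply \eqref{eq:G} to the real coordinates of $\varphi(\sigma,\cdot)-\bar\varphi(\sigma)$. This bounds the last expectation by $\|\bar\varphi\|^2+\lambda_j\|\varphi\|^2$. So every cocycle satisfies
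\[
\|\delta^*\varphi\|^2\ge(j+1)\big(1-(j+1)\lambda_j\big)\|\varphi\|^2 .
\]
An operator whose adjoint is bounded below is surjective. Hence $\delta$ maps the $(j-1)$-cochains onto the $j$-cocycles.
\end{proof}

\subsection{The Chow ring.}
Let $M$ have rank $d+2$. Its Chow ring $A^\bullet$ is the quotient of $\R[x_F:F\in\LL]$ by the products $x_Fx_G$ for incomparable $F,G$, and by the linear forms $\sum_{F\ni e}x_F-\sum_{F\ni e'}x_F$ for $e,e'\in E$. For a chain $\rho$, possibly empty, put $x_\rho=\prod_{F\in\rho}x_F$. There is a linear map $\deg:A^{d+1}\to\R$ with $\deg x_\rho=1$ for all maximal chains $\rho$.

A function $c:2^E\to\R$ is \emph{submodular} if $c(I)+c(J)\ge c(I\cup J)+c(I\cap J)$ for all $I,J$. It is \emph{strictly} submodular if the inequality is strict for incomparable $I,J$. We call $\sum_Fc(F)x_F$ \emph{ample} if $c$ is strictly submodular and $c(\emptyset)=c(E)=0$. The ample classes form an open convex cone in $A^1$.

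The following theorem goes back to Adiprasito, Huh and Katz \cite{AHK}. The mixed form stated here says that Bergman fans are Lorentzian; see \cite{Ro}, in particular Section~2 and Definition~3.1 there, and also \cite{BL}.

\begin{thm}\label{thm:hodge}
Let $\rho$ be a chain in $\LL$, and let $\ell_1,\ell_2,\dots$ be ample classes.
\begin{enumerate}
\item $\deg(x_\rho\,\ell_1\cdots\ell_{d+1-|\rho|})>0$.
\item If $|\rho|\le d-1$, then the form $(a,b)\mapsto\deg(x_\rho\,\ell_1\cdots\ell_{d-1-|\rho|}\,ab)$ on $A^1$ has exactly one positive eigenvalue.
\end{enumerate}
\end{thm}

\section{Filtered geometric lattices are Garland complexes.}\label{sec:spectral}

\begin{thm}\label{thm:spectral}
Let $M$ have rank $r\ge3$, and let $f:2^E\to\R$ be submodular with $f(\emptyset)>0$ and $f(E)>0$. Then $\LL^f$ is a Garland complex of dimension $r-2$. In particular, so is every filtered geometric lattice of rank $r$.
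\end{thm}

\begin{cor}\label{cor:T}
Let $M$ and $f$ be as in Theorem~\ref{thm:spectral}.
\begin{enumerate}
\item $\LL^f$ is connected, and $H^j(\LL^f;\HH)=0$ for $1\le j\le r-3$ and every unitary local system $\HH$, of finite or infinite rank.
\item Every connected finite cover of $\LL^f$ is Cohen--Macaulay over $\mathbb Q$.
\item If $r\ge4$, then $\pi_1(\LL^f)$ has Kazhdan's property~\textup{(T)}.
\end{enumerate}
\end{cor}

We first check purity, then construct the measure, and finally estimate its eigenvalues.

\subsection{Preliminaries to the proof.}
Every filtered geometric lattice has the form $\LL^f$. If $t<\min\{0,\omega\cdot E\}$, take $f(I)=\omega\cdot I-t$; here genericity is not needed. If $t$ equals $0$ or $\omega\cdot E$, then by genericity no element of $\LL$ has weight $t$, so we may first decrease $t$ slightly.

\begin{lem}\label{lem:pure}
$\LL^f$ is pure of dimension $r-2$.
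\end{lem}

\begin{proof}
Let $F\subset F'$ be flats with $f(F),f(F')>0$ whose ranks differ by at least two. We allow $F=\emptyset$ and $F'=E$. Let $G_1,\dots,G_k$ be the flats below $F'$ that cover $F$. The sets $G_i\setminus F$ partition $F'\setminus F$, so submodularity gives $\sum_if(G_i)\ge f(F')+(k-1)f(F)>0$. Hence some $G_i$ lies in $\LL^f$.
\end{proof}

Put $P=\LL^f$ and $d=r-2$. Subtracting a small positive multiple of $|I|^2$ from $f(I)$ makes $f$ strictly submodular, and preserves both $P$ and the hypotheses. Lowering the values at $\emptyset$ and $E$ to zero preserves strict submodularity. So we may assume that
\[
\ell=\sum_{F\in\LL}f(F)\,x_F
\]
is ample. For $v\in P$ put $y_v=\eps f(v)x_v$, and let $D=\sum_{v\in P}y_v$. Fix $\eps>0$ so small that $D+\ell$ and all $y_v+\ell$ are ample. We have
\begin{equation}\label{eq:D}
D-\eps\ell=\eps\sum_{G\in\LL\setminus P}|f(G)|\,x_G .
\end{equation}

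\subsection{An urn in the Chow ring.}
Let $\sigma\in P^j$ with $0\le j\le d+1$. Write $\sigma(v)$ for the number of occurrences of $v$ in $\sigma$, and $\sigma v$ for the sequence with $v$ appended. Define
\[
\Omega_\sigma=\prod_{v\in P}\ \prod_{i=0}^{\sigma(v)-1}(y_v+i\ell),
\qquad
m(\sigma)=\deg\Big(\Omega_\sigma\prod_{i=j}^{d}(D+i\ell)\Big).
\]
If the $y_v$ and $\ell$ were positive numbers, $\Omega_\sigma$ would be the weight of $\sigma$ in P\'olya's urn.

\begin{lem}\label{lem:urn}
The number $m(\sigma)$ is invariant under permutations of $\sigma$. It is positive if $\sigma$ is simplicial, and zero otherwise. If $j\le d$, then $\sum_{v\in P}m(\sigma v)=m(\sigma)$.
\end{lem}

\begin{proof}
Invariance is clear. If $\sigma$ is not simplicial, then $\Omega_\sigma=0$. If its entries form the chain $\rho$, then $\Omega_\sigma$ is a positive multiple of $x_\rho$ times a product of ample classes, and Theorem~\ref{thm:hodge}(1) applies. Finally, $\Omega_{\sigma v}=\Omega_\sigma\,(y_v+\sigma(v)\ell)$, and therefore $\sum_v\Omega_{\sigma v}=\Omega_\sigma\,(D+j\ell)$.
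\end{proof}

Thus $m/m(\emptyset)$ is the law of a random simplicial sequence $(v_0,\dots,v_d)$ and of its initial segments.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:spectral}}]
It remains to verify \eqref{eq:G}. Fix a simplicial sequence $\sigma$ of length $j\le d-1$, and put
\[
z_v=y_v+\sigma(v)\ell,\qquad H=D+(j+1)\ell,\qquad
q(a,b)=\deg\Big(ab\;\Omega_\sigma\prod_{i=j+2}^d(D+i\ell)\Big).
\]
By Theorem~\ref{thm:hodge}, the form $q$ on $A^1$ has exactly one positive eigenvalue, and $q(H,H)>0$. The definition of $m$ gives
\[
m(\sigma u)=q(z_u,H),\qquad m(\sigma uv)=q(z_u,z_v)+\mathbf 1_{u=v}\,q(z_u,\ell).
\]
A flat $G\notin P$ is not an entry of $\sigma u$. So $\Omega_{\sigma u}x_G$ is either zero or a positive multiple of the monomial of a chain times ample classes. It follows that $q(z_u,x_G)\ge0$, and \eqref{eq:D} yields
\[
m(\sigma u)\ge(j+1+\eps)\,q(z_u,\ell).
\]

Now suppose that $\sum_um(\sigma u)h(u)=0$, and put $Z=\sum_uh(u)z_u$. Then $q(Z,H)=0$, which forces $q(Z,Z)\le0$. Hence
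\[
\sum_{u,v}m(\sigma uv)h(u)h(v)=q(Z,Z)+\sum_uq(z_u,\ell)h(u)^2\le\frac1{j+1+\eps}\sum_um(\sigma u)h(u)^2 .
\]
This is \eqref{eq:G} with $\lambda_j=1/(j+1+\eps)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:T}}]
Part (1) follows from Lemma~\ref{lem:garland}.

An open interval $(F,F')$ of $\LL^f\cup\{\emptyset,E\}$ is a poset of the same kind, for the minor $(M|F')/F$ and the function $I\mapsto f(F\cup I)$. So $\LL^f$ is Cohen--Macaulay over $\mathbb Q$, by (1) and Lemma~\ref{lem:pure}. A finite cover has the same links of nonempty faces. Its complex cohomology is that of $\LL^f$ with coefficients in a permutation representation. This gives (2).

For $r\ge4$, part (1) shows that $H^1(\pi_1(\LL^f);\HH)=0$ for every unitary representation $\HH$. By the Delorme--Guichardet theorem \cite[Theorem~2.12.4]{BHV}, this is property~(T).
\end{proof}

\part{The realization theorems}

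\section{Basic notions on labellings and hypergraphs.}\label{sec:labels}

\subsection{\.Zuk groups.}
Let $S=S^{-1}$ be a finite subset of a group $\Ga$. A \emph{labelling} of a set assigns to each ordered pair of distinct elements $u,v$ a label $\phi_{uv}\in S$, with $\phi_{vu}=\phi_{uv}^{-1}$. A triple $\{u,v,w\}$ is \emph{closed} if $\phi_{uv}\phi_{vw}=\phi_{uw}$. A probability law on labellings is \emph{symmetric} if it is invariant under permutations of the underlying set. In that case all the $\phi_{uv}$ have the same law $\nu$, the \emph{edge law}, and $\nu(s)=\nu(s^{-1})$.

Suppose that $\nu$ is positive on $S$, and let $U\subset L^2(\nu)$ be the space of real functions of mean zero. A symmetric law $\theta$ on labellings of $\{0,1,2\}$ with edge law $\nu$ defines a self-adjoint operator $B_\theta$ on $U$ by
\[
\langle B_\theta g,h\rangle=\Ex_\theta[g(\phi_{01})h(\phi_{02})].
\]

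\begin{dfn}\label{def:zuk}
$\Ga$ is a \emph{\.Zuk group} if there is a symmetric law $\mu$ on closed labellings of $\{0,1,2\}$ such that the support $S$ of its edge law is finite and generates $\Ga$, and all eigenvalues of $B_\mu$ are less than $1/2$.
\end{dfn}

Take $\mu$ uniform on all closed labellings by a generating set, or on the symmetrized relators of a triangular presentation. The condition then holds whenever the link graph is connected with spectral gap greater than $1/2$, which is the criterion of \cite{Zu}.

\begin{lem}\label{lem:normal}
Quotients of \.Zuk groups are \.Zuk groups. If $\Ga$ is a finitely presented \.Zuk group, then $S$ and $\mu$ can be chosen so that $1\in S$, the law $\mu$ is rational and positive on every closed labelling by $S$, and
\begin{equation}\label{eq:pres}
\Ga=\big\langle\,[s],\ s\in S\ \big|\ [s][s']=[ss']\text{ whenever }s,s',ss'\in S\,\big\rangle .
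\end{equation}
\end{lem}

\begin{proof}
For the first claim, push $\mu$ forward and pull test functions back.

The condition on $B_\mu$ says that the symmetric matrix with entries
\[
\mu(\phi_{01}=s,\ \phi_{02}=s')\big/\sqrt{\nu(s)\nu(s')}
\]
has only one eigenvalue $\ge1/2$, counted with multiplicity. Suppose that $s,s'\in S$ and $ss'\notin S$. Mix into $\mu$, with weight $\eta$, the symmetrization of the labelling $\phi_{01}=s$, $\phi_{12}=s'$, $\phi_{02}=ss'$. The new matrix entries are zero between two new labels, and $O(\sqrt\eta)$ between a new label and an old one. As $\eta\to0$ the matrix tends to the old matrix bordered by zeros. So the condition persists for small $\eta$.

Repeating this step, we enlarge $S$ to the set of all products of at most $R$ of its original elements. Once $R$ exceeds the lengths of a finite set of defining relators, \eqref{eq:pres} holds. With $S$ fixed the condition on $\mu$ is open, so a last perturbation gives positivity and rationality.
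\end{proof}

\subsection{Matchings in hypergraphs.}
The \emph{codegree} of two vertices of a hypergraph is the number of edges that contain both. Part (1) below is a special case of a theorem of Ehard, Glock and Joos \cite[Theorem~1.2]{EGJ}. Part (2) is due to Pippenger and Spencer \cite{PS}; see \cite[Section~2]{EGJ} for the version without a regularity assumption.

\begin{thm}\label{thm:nibble}
Fix $p\ge2$, $C>0$ and $0<\eta<1$. Consider $p$-uniform hypergraphs with degrees at most $\Delta$ and codegrees at most $\Delta^{1-\eta}$, where $\Delta\to\infty$.
\begin{enumerate}
\item Suppose there are at most $\Delta^C$ edges. Let at most $\Delta^C$ sets $\mathcal E$ of edges be given, each of size at least $\Delta^{1+\eta}$. Then some matching contains $(1+o(1))|\mathcal E|/\Delta$ edges of every $\mathcal E$, with a uniform error term.
\item The edges can be partitioned into at most $(1+o(1))\Delta$ matchings.
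\end{enumerate}
\end{thm}

\section{The Realization Theorem for \.Zuk groups.}\label{sec:zuk}

\begin{thm}\label{thm:zuk}
Let $\Ga$ be a finitely presented \.Zuk group. There are a paving matroid of rank $4$ and a generic weight $\omega$ with $\omega\cdot E=0$ such that $\pi_1(\LL^{>0})\cong\Ga$.
\end{thm}

\begin{cor}\label{cor:wild}
\leavevmode
\begin{enumerate}
\item The fundamental group of a filtered geometric lattice of rank $4$ can be infinite hyperbolic. It can also contain any given finitely presented group.
\item For each $r\ge4$, it is undecidable whether a filtered geometric lattice of rank $r$, given by a matroid and rational $\omega$ and $t$, is homotopy Cohen--Macaulay.
\end{enumerate}
\end{cor}

We will build a $2$-complex on $n$ points of weight $1$, with complete graph and with fundamental group $\Ga$. Almost all of its missing triangles will be packed into planes of $k$ points. Each such plane is made negative by a new point of weight less than $-k$, and one new point can serve many planes. For the total weight to be zero, fewer than $n/k$ new points must suffice. \.Zuk's inequality is what makes this possible.

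Throughout, $S$, $\mu$ and $\nu$ are as in Lemma~\ref{lem:normal}. We write $\nu^3$ for the law under which the three edges of a triangle have independent labels of law $\nu$.

\subsection{The complementary law.}

\begin{lem}\label{lem:complement}
There are an integer $k\ge5$, a number $\beta$ with $2/k<\beta<1$, and a symmetric law $\Theta$ on labellings of a $k$-set, such that the marginal $\theta$ of $\Theta$ on a triple is everywhere positive and
\[
\nu^3=\beta\mu+(1-\beta)\theta .
\]
\end{lem}

\begin{proof}
All laws in this proof are symmetric with edge law $\nu$. For such a law $\theta$ on a triple, regard the density $\theta/\nu^3$ as a function of $(\phi_{01},\phi_{12},\phi_{20})$, and expand it in $(\R\oplus U)^{\otimes3}$. The constant component is $1$. The components with one factor $U$ vanish, and those with two are determined by $B_\theta$. The remaining component $C_\theta$ lies in the space $\mathcal C\subset U^{\otimes3}$ of functions invariant under permutations of the three vertices. So $(B_\theta,C_\theta)$ are affine coordinates for $\theta$, and $\nu^3$ has coordinates $(0,0)$.

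Call $(B,C)$ \emph{$k$-attainable} if it comes from the marginal of a law on a $k$-set. The $k$-attainable pairs form a convex set. We use three constructions. In the first two, the vertices receive independent random marks, and given the marks the edges are labelled independently.

\smallskip
\emph{Step 1.} Let $g\in U$ with $|g|\le1/2$. Mark each vertex $u$ with a uniform sign $\xi_u$. Let $\phi_{uv}=s$ with probability
\[
\nu(s)\big(1+\xi_ug(s)+\xi_vg(s^{-1})\big).
\]
Averaging over the signs gives $B=g\otimes g$. The component $C$ is odd in the signs, so it averages to $0$. By convexity and diagonalization, $(B,0)$ is attainable for all sufficiently small positive semidefinite $B$.

\smallskip
\emph{Step 2.} Let $g_0,g_1,g_2\in U$ with $|g_i|\le1$. Mark each vertex with a uniform pair $(i_u,\xi_u)\in\Z/3\times\{\pm1\}$. If $i_v=i_u+1$, let $\phi_{uv}=s$ with probability $\nu(s)(1+\xi_u\xi_vg_{i_u}(s))$. If $i_u=i_v$, use $\nu$. Averaging over the marks gives $B=0$ and
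\[
C=\frac1{27}\sum_{\{u,v,w\}=\{0,1,2\}}g_0(\phi_{uv})\,g_1(\phi_{vw})\,g_2(\phi_{wu}),
\]
where the sum runs over the six orderings. These functions span $\mathcal C$ and are closed under negation. Their convex hull is therefore a neighbourhood of $0$ in $\mathcal C$.

By Steps 1 and 2, there is a neighbourhood of $(0,0)$, independent of $k$, in which every pair $(B,C)$ with $B$ positive semidefinite is $k$-attainable.

\smallskip
\emph{Step 3.} Let $k=2l+1$, where all $l\nu(s)$ are integers. Let $\psi(1),\dots,\psi(l)$ be a uniformly random word in which each $s$ occurs exactly $l\nu(s)$ times, and put $\psi(-i)=\psi(i)^{-1}$. Label $\Z/k$ by $\phi_{uv}=\psi(v-u)$, and then permute the vertices uniformly at random.

At every vertex, exactly $(k-1)\nu(s)$ outgoing edges have label $s$. For $g\in U$ and every $u$ we thus have $\sum_vg(\phi_{uv})=0$, and so
\[
\sum_{v\ne w}g(\phi_{uv})g(\phi_{uw})=-(k-1)\|g\|^2 .
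\]
Hence $B=-I/(k-2)$. With probability tending to $1$, the three differences in a random triple of $\Z/k$ are distinct up to sign. So the marginal on a triple tends to $\nu^3$, and its second coordinate $C_k$ tends to $0$ as $k\to\infty$.

\smallskip
\emph{Conclusion.} The eigenvalues of $B_\mu$ are less than $1/2$. So we can fix $c>2$ and $0<\eta<1$ such that $(1-\eta)I-cB_\mu$ is positive semidefinite. For $k$ as in Step 3, put
\[
\beta=\frac c{k-2+c}>\frac2k,\qquad
\theta=\frac{\nu^3-\beta\mu}{1-\beta}=\nu^3-\frac c{k-2}(\mu-\nu^3).
\]
For large $k$ this is an everywhere positive law. Its coordinates are
\[
-\frac c{k-2}(B_\mu,C_\mu)=(1-\eta)\Big(-\frac I{k-2},\,C_k\Big)+\eta\,(B',C'),
\qquad B'=\frac{(1-\eta)I-cB_\mu}{\eta(k-2)},
\]
where the first equation defines $C'\in\mathcal C$. The operator $B'$ is positive semidefinite, and $(B',C')\to(0,0)$. Hence $(B',C')$ is $k$-attainable for large $k$. By convexity, so are the coordinates of $\theta$.
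\end{proof}

\subsection{A random complex.}
Fix $k$, $\beta$, $\Theta$ and $\theta$ as in Lemma~\ref{lem:complement}. From now on $n\to\infty$, and all error terms are uniform.

\begin{lem}\label{lem:random}
For large $n$ there are a labelling $\phi$ of $[n]$, a division of the triples into \emph{good} and \emph{bad} ones, and a family of $k$-sets called \emph{candidates}, with the following properties.
\begin{enumerate}
\item Good triples are closed, and every pair lies in $(\beta+o(1))n$ of them.
\item Candidates contain only bad triples. Every bad triple lies in $(b+o(1))n^{k-3}$ candidates, where $b>0$ is a constant.
\item Let $J\subset[n]$ with $|J|\le4$, and let $s_u\in S$ for $u\in J$. Then there is a vertex $z\notin J$ such that $\phi_{uz}=s_u$ for all $u\in J$, and every closed triple $\{u,u',z\}$ with $u,u'\in J$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
Label the pairs independently with law $\nu$. Next declare each triple good, independently, with probability $\beta\mu(\tau)/\nu^3(\tau)$, where $\tau$ is its labelling. This probability is less than $1$ because $\theta>0$. It is positive exactly when $\tau$ is closed.

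Let $p(\psi)>0$ be the probability that a given $k$-set has labelling $\psi$ and contains no good triple, and put $a=\min_\psi p(\psi)$. Declare each such $k$-set a candidate, independently, with probability $a\Theta(\psi)/p(\psi)$. By symmetry, none of these probabilities depends on an ordering of the vertices.

For a triple $T$ in a $k$-set $Y$ we have
\[
\Pr(T\text{ is bad},\ \phi|_T=\tau)=(1-\beta)\theta(\tau),\qquad
\Pr(Y\text{ is a candidate},\ \phi|_T=\tau)=a\theta(\tau).
\]
Given that $T$ is bad with labelling $\tau$, the expected number of candidates through $T$ is therefore $\frac a{1-\beta}\binom{n-3}{k-3}$. This does not depend on $\tau$.

Realize the experiment by independent variables attached to the pairs, triples and $k$-sets. Condition on the variables inside $T$. Group the others according to the largest element outside $T$ of their index set. Changing one group alters the number of candidates through $T$ by at most $n^{k-4}$. By the bounded differences inequality, a deviation of $n^{k-3-1/3}$ has probability at most $2\exp(-2n^{1/3})$. A union bound gives (2) with probability $1-o(1)$.

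Given the label of a pair, each further vertex completes it to a good triple with probability $\beta$, because $\mu$ has edge law $\nu$. These events are independent, so Chernoff's bound gives (1). Given the labels inside $J$, the vertices $z\notin J$ satisfy (3) independently, each with probability bounded away from zero. There are only $O(n^4)$ requirements of this kind, so (3) also holds with probability $1-o(1)$.
\end{proof}

Let $K$ be the simplicial complex on $[n]$ whose edges are all pairs and whose triangles are the good triples.

\begin{lem}\label{lem:pi1}
$\pi_1(K)\cong\Ga$.
\end{lem}

\begin{proof}
Let $K_1$ be the spanning subcomplex formed by the faces all of whose edges have label $1$. By Lemma~\ref{lem:random}(3), the graph that $K_1$ induces on any four or fewer vertices is coned off in $K_1$. So $K_1$ is connected, and every walk of length three is homotopic, relative to its ends, to a walk of length two. Hence $K_1$ is simply connected.

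It follows that $\pi_1(K)$ is generated by the oriented edges $[uv]=[vu]^{-1}$. The relations are $[uv]=1$ for the edges of $K_1$, and $[uv][vw]=[uw]$ for the good triples.

We claim that $[uv]$ depends only on $\phi_{uv}$. Suppose first that $\phi_{uv}=\phi_{uv'}=s$. Choose $z$ as in (3), with $\phi_{uz}=s$ and $\phi_{vz}=\phi_{v'z}=1$. Then $[uv]=[uz]=[uv']$. By inversion, two edges with the same label and the same terminal vertex also give the same generator. In general, if $\phi_{uv}=\phi_{u'v'}=s$, choose $z$ with $\phi_{uz}=\phi_{u'z}=s$. Then $[uv]=[uz]=[u'z]=[u'v']$.

By (1) and (3), the labellings of good triples are exactly the closed labellings by $S$. So the presentation reduces to \eqref{eq:pres}.
\end{proof}

\subsection{The matroid.}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:zuk}}]
We first pack the bad triples. Form the $\binom k3$-uniform hypergraph whose vertices are the bad triples and whose edges are the candidates. All its degrees are $(1+o(1))\Delta$, where the maximum degree $\Delta$ has order $n^{k-3}$. Its codegrees are at most $n^{k-4}$.

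For a pair $e\subset[n]$, let $\mathcal E_e$ be the set of candidates containing $e$. Counting through the bad triples that contain $e$ gives
\[
(k-2)|\mathcal E_e|=(1-\beta+o(1))\,n\Delta .
\]
Apply Theorem~\ref{thm:nibble}(1) with $\eta=1/k$. We obtain a family of candidates, the \emph{large blocks}, no two of which share a triple, such that every pair lies in $\big(\frac{1-\beta}{k-2}+o(1)\big)n$ of them. Call a bad triple that lies in no large block a \emph{small block}. Then every pair lies in $o(n)$ small blocks.

Next we colour the blocks so that blocks sharing a pair get different colours. Regard the large blocks as the edges of a hypergraph on the pairs. Its codegrees are at most $1$. So $\big(\frac{1-\beta}{k-2}+o(1)\big)n$ colours suffice for the large blocks, by Theorem~\ref{thm:nibble}(2). The small blocks can be coloured greedily with $o(n)$ further colours. Let $Q$ be the set of colours, and let $q(Y)$ be the colour of the block $Y$. Since $\beta>2/k$, for large $n$ we have
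\begin{equation}\label{eq:budget}
0<|Q|<n/k .
\end{equation}

Put $E=[n]\sqcup Q$. Two of the sets $Y\cup\{q(Y)\}$ share at most two elements. Indeed, distinct blocks share at most two points, and blocks of the same colour share at most one. Add to this family all triples of $E$ that lie in none of its members. Now every triple of $E$ lies in exactly one member. Such a family is the set of hyperplanes of a paving matroid of rank $4$ \cite[Section~2.1]{Ox}. The other nonempty proper flats of this matroid are the singletons and the pairs.

Give weight $1$ to the points of $[n]$, and weight $-n/|Q|$ to the points of $Q$. The total weight is zero. A proper flat has at most $k$ points in $[n]$. So by \eqref{eq:budget}, every proper flat that meets $Q$ is negative. The nonempty flats contained in $[n]$ are positive, and they are exactly the nonempty faces of $K$.

A small perturbation within the hyperplane $\omega\cdot E=0$ makes $\omega$ generic, keeps it rational, and changes none of these signs. Then $\LL^{>0}$ is the face poset of $K$, and Lemma~\ref{lem:pi1} completes the proof.
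\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:wild}}]
With high probability, a random triangular group of density between $1/3$ and $1/2$ is non-elementary hyperbolic and satisfies the spectral criterion \cite{Zu,KK,ALS}. Fix such a \.Zuk group $G$. By Lemma~\ref{lem:normal} and Theorem~\ref{thm:zuk}, every finitely presented quotient of $G$ occurs as $\pi_1(\LL^{>0})$ in rank $4$.

(1) By Olshanskii's theorem \cite{Ol}, every countable group $H$ embeds in a quotient $G/N$. Suppose $H$ is finitely presented, and lift its generators to $G$. Its relators then give finitely many elements of $N$. Dividing $G$ by their normal closure gives a finitely presented group through which the embedding factors.

(2) Miller \cite{Mi} constructed a nontrivial finitely presented group $H$ all of whose nontrivial quotients have unsolvable word problem. The free product $H*H$ inherits this property, since each of its nontrivial quotients contains a nontrivial quotient of $H$. By \cite[Theorem~1.4]{AMO}, two finitely presented, non-elementary, properly relatively hyperbolic groups have a common infinite finitely presented quotient. Let $G_0$ be such a quotient of $G$ and $H*H$.

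No algorithm decides whether adding a given finite list of relators to $G_0$ gives the trivial group. Suppose one did. Run through all words $w_1,w_2,\dots$, and add $w_i$ as a relator exactly when the group stays nontrivial. The limit group is nontrivial, because $G_0$ is finitely generated. A word is trivial in the limit exactly when it was added. So the limit is a nontrivial quotient of $H*H$ with solvable word problem, a contradiction.

Given a finitely presented quotient of $G_0$, we can find a weighted matroid as in Theorem~\ref{thm:zuk} effectively. We search through all matroids, rational weights and sequences of Tietze transformations, and the theorem guarantees that the search stops. By Corollary~\ref{cor:T}(2), the $2$-complex $\LL^{>0}$ is homotopy Cohen--Macaulay exactly when it is simply connected. This settles $r=4$.

For larger $r$, make $t$ slightly negative, add $r-4$ coloops of much smaller weight, and perturb to keep the weight generic. With bottom and top adjoined, the poset is replaced by its product with a Boolean lattice. The new open intervals are iterated suspensions of the old ones, or spheres of the right dimension. The old intervals are among them. So the homotopy Cohen--Macaulay property is unchanged.
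\end{proof}

\section{The Realization Theorem for Garland complexes.}\label{sec:wreath}

\begin{thm}\label{thm:wreath}
Let $\Ga$ be the fundamental group of a Garland complex of dimension at least $2$. For some $N$, a subgroup of finite index in $\Ga\wr\Sym_N=\Ga^N\rtimes\Sym_N$ is the fundamental group of a filtered geometric lattice of rank $4$.
\end{thm}

Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Theorems~\ref{thm:spectral} and~\ref{thm:wreath} immediately give the classification announced in the introduction.

\begin{cor}\label{cor:class}
For a group $\Ga$, the following are equivalent.
\begin{enumerate}
\item Some power $\Ga^N$, $N\ge1$, is commensurable with the fundamental group of a filtered geometric lattice of rank at least $4$.
\item The same holds with rank exactly $4$.
\item Some power $\Ga^N$, $N\ge1$, is commensurable with the fundamental group of a Garland complex of dimension at least $2$.
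\end{enumerate}
\end{cor}

\.Zuk's criterion concerns actions with a single orbit of vertices. To produce such an action, we place $N$ particles on the complex and prescribe how many lie over each vertex. We must show that this constraint does not destroy the spectral gap.

\subsection{Words with prescribed statistics.}
Let $\kappa$ be the law of a pair $(a,b)$ of finite random variables. Its \emph{maximal correlation} $\varrho(\kappa)\in[0,1]$ is the norm of the operator $g\mapsto\Ex[g(a)\mid b]$ on functions of mean zero. It is continuous at laws with positive marginals. For a product of laws it is the maximum over the factors, because the operator is then a tensor product.

Now let $\kappa$ be a rational symmetric law on $\mathcal A\times\mathcal A$, where $\mathcal A$ is finite, and suppose that $n\kappa$ is integer valued. Let $\kappa_n$ be the uniform law on the pairs of words $(\mathbf a,\mathbf b)\in\mathcal A^n\times\mathcal A^n$ in which each pair of letters $(a,b)$ occupies exactly $n\kappa(a,b)$ positions. Estimates related to the following lemma appear in work of Braverman, Khot, Lifshitz and Minzer \cite{BKLM}. We give a direct proof.

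\begin{lem}\label{lem:slice}
Suppose that some letter $e$ satisfies $\kappa(a,e)>0$ for all $a\in\mathcal A$. Then $\limsup_n\varrho(\kappa_n)\le\varrho(\kappa)$.
\end{lem}

\begin{proof}
Put $Tg=\Ex[g(\mathbf a)\mid\mathbf b]$. For a set $J$ of positions, let $\Pi_J$ be the orthogonal projection that averages a function over all permutations of $J$. Let $Q_m$ be the mean of $\Pi_J$ over all $m$-sets $J$, so that $0\le Q_m\le I$. All operator norms are taken on functions of mean zero. Fix $\eta>0$. We bound $TQ_m$ and $T(I-Q_m)$ separately.

\smallskip
\emph{Step 1: $\|TQ_m\|\le\varrho(\kappa)+2\eta$ for some $m$ independent of $n$.} Let $g(\mathbf a)$ and $h(\mathbf b)$ have mean $0$ and norm $1$. Order the positions uniformly at random, independently of the words, and let $J_i$ consist of the last $i$ positions. Let $\mathcal F_i$ record the order and the entries of both words outside $J_i$. Then
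\[
g_i:=\Ex[g\mid\mathcal F_i]=(\Pi_{J_i}g)(\mathbf a),\qquad
h_i:=\Ex[h\mid\mathcal F_i]=(\Pi_{J_i}h)(\mathbf b),
\]
and $g_n=h_n=0$. Given $\mathcal F_i$, the next pair of letters to be revealed has law $\kappa^{(i)}$, the empirical law of the pairs in $J_i$. The increment $g_i'=g_{i-1}-g_i$ is a centred function of its first letter, and $h_i'=h_{i-1}-h_i$ is a centred function of its second letter. Therefore
\[
\Ex[g_mh_m]=\sum_{i>m}\Ex[g_i'h_i']\le\frac12\sum_{i>m}\Ex\big[\varrho(\kappa^{(i)})\,(g_i'^{\,2}+h_i'^{\,2})\big].
\]

Let $Z_i\in\mathcal F_i$ be the event $\varrho(\kappa^{(i)})>\varrho(\kappa)+\eta$. It is independent of $(\mathbf a,\mathbf b)$, because $\kappa^{(i)}$ is always the empirical law of a sample without replacement from the same multiset. Hence
\[
\Ex[\mathbf 1_{Z_i}g_i'^{\,2}]\le\Ex[\mathbf 1_{Z_i}g^2]=\Pr(Z_i),
\]
and likewise for $h$. Since $\sum_i\Ex g_i'^{\,2}\le1$ and $\sum_i\Ex h_i'^{\,2}\le1$, we get
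\[
\langle TQ_mg,h\rangle=\Ex[g_mh]=\Ex[g_mh_m]\le\varrho(\kappa)+\eta+\sum_{i>m}\Pr(Z_i).
\]
By the continuity of $\varrho$ and Hoeffding's inequality, $\Pr(Z_i)$ decays exponentially in $i$, uniformly in $n$. So the last sum is at most $\eta$ for a suitable $m$.

\smallskip
\emph{Step 2: for fixed $m$, $\|T(I-Q_m)\|\to0$ as $n\to\infty$.} Fix $l\ge1$. Let $J$ be the union of $l$ independent uniform $m$-sets $J^1,\dots,J^l$, chosen independently of $\mathbf a$. Choose $\mathbf b$ uniformly among the words that are compatible with $\mathbf a$ and equal to $e$ on $J$. For large $n$ such words exist, by the hypothesis on $e$.

The stabilizer of $\mathbf a$ in $\Sym_n$ is transitive on the compatible words, so $(\mathbf a,\mathbf b)$ has law $\kappa_n$. Permuting $\mathbf a$ inside $J$ does not change the set from which $\mathbf b$ is chosen. Hence $Tg=\Ex[(\Pi_Jg)(\mathbf a)\mid\mathbf b]$, and Jensen's inequality gives $\|Tg\|^2\le\Ex_J\langle\Pi_Jg,g\rangle$.

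With probability $1-o(1)$ the sets $J^i$ are disjoint. Their projections then commute, and $\Pi_J\le\Pi_{J^1}\cdots\Pi_{J^l}$. So
\[
\|Tg\|^2\le\langle Q_m^{\,l}g,g\rangle+o(1)\|g\|^2 .
\]
Substituting $(I-Q_m)g$ for $g$ yields
\[
\|T(I-Q_m)\|^2\le\max_{0\le x\le1}x^l(1-x)^2+o(1)\le1/l+o(1).
\]
Since $l$ is arbitrary, Step 2 follows. Since $\eta$ is arbitrary, so does the lemma.
\end{proof}

\subsection{Passing to one orbit of vertices.}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:wreath}}]
Let $X$ be the Garland complex, and let $(v_0,v_1,v_2)$ be the start of its random sequence.

\smallskip
\emph{Step 1: a two-sided bound.} Draw $(w_0,w_1,w_2)$ from $(v_0,v_1,v_2)$ uniformly with replacement. Its law $\mu$ is symmetric and positive on all simplicial triples. Let $\kappa^v$ be the law of $(w_1,w_2)$ given $w_0=v$. By symmetry we may compute it by taking $w_0=v_0=v$. The expectations in this step are conditioned on that event.

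Suppose that $\Ex h(w_1)=0$, and put $g=h-\Ex h(v_1)$. Then $h(v_0)+h(v_1)+h(v_2)=g(v_1)+g(v_2)$. Also $\Ex h(w_1)^2\ge\frac23\Ex g(v_1)^2$. By \eqref{eq:G},
\[
0\le\Ex[h(w_1)h(w_2)]=\tfrac19\Ex\big(g(v_1)+g(v_2)\big)^2\le\tfrac29(1+\lambda_1)\,\Ex g(v_1)^2\le\tfrac{1+\lambda_1}3\,\Ex h(w_1)^2 .
\]
Thus $\varrho(\kappa^v)<1/2$ for every $v$. After a small perturbation we may also assume that $\mu$ is rational. The alphabet of $\kappa^v$ consists of $v$ and its neighbours, and Lemma~\ref{lem:slice} applies with $e=v$.

\smallskip
\emph{Step 2: a law on closed labellings.} Choose a large $N$ such that $N\mu$ is integer valued, and put $N_v=N\Pr(w_0=v)$. Let $V$ be the vertex set of the universal cover of $X$. The group $W=\Ga\wr\Sym_N$ acts on $V^N$ with finite stabilizers.

Let $\mathcal V\subset V^N$ consist of the points with exactly $N_v$ coordinates over each vertex $v$. Let $\mathcal T\subset\mathcal V^3$ consist of the triples that are simplicial in every coordinate, and that have exactly $N\mu(\tau)$ coordinates over each simplicial triple $\tau$ of $X$. The group $W$ is transitive on $\mathcal V$ and on $\mathcal T$. The set $\mathcal T$ is invariant under permutations of its three entries.

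Fix $\mathbf o\in\mathcal V$ and $(\mathbf x^0,\mathbf x^1,\mathbf x^2)\in\mathcal T$. Choose $g_i\in W$ independently and uniformly subject to $g_i\mathbf o=\mathbf x^i$, and put $\phi_{ij}=g_i^{-1}g_j$. This labelling is closed. By transitivity its law does not depend on the chosen member of $\mathcal T$, so the law is symmetric.

The pair $(\phi_{01}\mathbf o,\phi_{02}\mathbf o)$ is uniform among the pairs that complete $\mathbf o$ to a member of $\mathcal T$. After projection to $X$, its law is the product over $v$ of the laws $(\kappa^v)_{N_v}$. Given this pair, $\phi_{01}$ and $\phi_{02}$ are independent and uniform in their cosets of the stabilizer of $\mathbf o$. Averaging test functions over these cosets, we see that the operator $B$ of the labelling has norm at most $\max_v\varrho\big((\kappa^v)_{N_v}\big)$. By Lemma~\ref{lem:slice}, this is less than $1/2$ for large $N$. So the subgroup $W'$ generated by the possible labels is a \.Zuk group.

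\smallskip
\emph{Step 3: $W'$ has finite index.} Join two points of $\mathcal V$ if they are two entries of a member of $\mathcal T$. The possible labels are the $g\in W$ for which $g\mathbf o$ is adjacent to $\mathbf o$. So $W'$ is the stabilizer of the connected component of $\mathbf o$. In particular, it contains the stabilizer of every point of this component.

Fix coordinates $i\ne j$ and an element $\gamma\in\Ga$. The law $\mu$ is positive on all simplicial triples. So in one step we can keep coordinate $i$ fixed while moving coordinate $j$ along any prescribed edge. The component therefore contains a point with $x_j=\gamma x_i$. That point is fixed by the element $(x_i,x_j)\mapsto(\gamma^{-1}x_j,\gamma x_i)$ of $W$, which thus lies in $W'$.

It follows that $W'$ contains $\Sym_N$ and all $(\gamma,\gamma^{-1},1,\dots,1)$. The commutator of this element with $(\gamma',1,\gamma'^{-1},1,\dots,1)$ is $([\gamma,\gamma'],1,\dots,1)$. Hence $W'$ contains the kernel of the map $W\to\Ga^{\mathrm{ab}}$ that sums the coordinates. By Lemma~\ref{lem:garland}, $\Ga^{\mathrm{ab}}$ is finite. So $W'$ has finite index in $W$, and is therefore finitely presented. Now apply Theorem~\ref{thm:zuk} to $W'$.
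\end{proof}

\section{Remarks, examples and open problems.}\label{sec:remarks}

\subsection{A small example.}\label{ssec:witt}
The blocks of the Witt design $S(3,6,22)$ are the hyperplanes of a matroid of rank $4$. Give weight $-8$ to the points of one block, and weight $3$ to the other sixteen points. The total is zero. Two blocks meet in $0$ or $2$ points, so a proper flat is negative if it meets the chosen block and positive otherwise. These signs survive a generic perturbation of total weight zero.

The sixteen positive points and the sixteen positive blocks form the biplane whose incidence graph is the folded $6$-cube. Each positive pair lies in two positive blocks, and so it cones off one quadrangle of this graph. Hence $\LL^{>0}$ is the $2$-skeleton of the $6$-cube modulo the antipodal map, and $\pi_1(\LL^{>0})=\Z/2$.

The gap in \cite{AB} lies in the proof of Theorem~2.8 there. The induction hypothesis is applied to the interval above a flat $F\notin\LL^{>t}$. The threshold on that interval is $t-\omega\cdot F$. It is in general positive, so the hypothesis does not apply.

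\subsection{An explicit infinite group.}
The group
\[
\Ga=\langle\,a_i,\ i\in\Z/7\mid a_ia_{i+1}a_{i+3}\,\rangle
\]
acts simply transitively on the vertices of a building of type $\widetilde A_2$ \cite{CMSZ}. Its link graph is the incidence graph of the Fano plane, whose random walk has second eigenvalue $\sqrt2/3<1/2$. So Theorem~\ref{thm:zuk} applies to $\Ga$.

\subsection{Hyperplane sections of Bergman fans.}
If $\omega\cdot E=0$, then $\omega$ is a linear function on the Bergman fan of $M$. Radial projection identifies the section $\{\omega=1\}$ with the positive part of the link of the origin, and this deformation retracts onto $\LL^{>0}$. So our theorems describe generic affine hyperplane sections of Bergman fans. If the fan has dimension at least three, the fundamental group of the section has property~(T). In dimension three it can be any finitely presented \.Zuk group, although the fan is contractible.

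\subsection{What remains open.}
The groups that occur in rank four include the finitely presented \.Zuk groups, and they are among the fundamental groups of Garland $2$-complexes. We have closed this gap only in the sense of Corollary~\ref{cor:class}.

\begin{prb}
Is the fundamental group of every Garland $2$-complex itself the fundamental group of a filtered geometric lattice?
\end{prb}

Our construction prescribes the flats of rank three almost freely, which is possible because they are hyperplanes. It gives no nontrivial fundamental groups in higher rank.

\begin{prb}
Is every filtered geometric lattice of rank at least five simply connected?
\end{prb}

\end{document}
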